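\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\cH}{\mathcal{H}}

\title{Switching, Sliding and Generic Uniqueness of the Reduced Model in Gene Regulatory Networks of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
ODE models of gene regulatory networks (GRNs) are commonly simplified in two ways: the mRNA variables are removed by quasi-steady state reduction (QSSR), and steep Hill functions are replaced by step functions. The outcome may depend on the relative size of the corresponding small parameters $\eps$ and $\sigma$, and the limiting piecewise-linear system may have many solutions with the same initial value. We show that, generically, neither difficulty occurs. We consider networks of any size and topology in which each autoregulatory interaction has a fixed sign. For all production and decay rates, and for almost all thresholds and initial conditions, the limiting system has exactly one Filippov solution, which may slide but switches only finitely often in finite time. On bounded time intervals the full model follows this solution with error $\mathcal O(\eps+\sigma)$, whatever the ratio $\eps/\sigma$. The main tool is analytic continuation of the switching times to a network without production. Genericity is needed: in a two-gene network with shared thresholds, the ratio $\eps/\sigma$ changes the outcome at order one. Finally, we determine where in the $(\sigma,\eps)$-plane the QSSR predicts the stability of equilibria correctly. For generic thresholds and multi-affine regulation, the only obstruction is a negative cycle of length two.
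\end{abstract}

\section{Introduction}

Many models in biology respond sharply when a concentration passes a threshold, and also contain processes which run at very different speeds. Each feature suggests an approximation. Sharp responses are idealised as discontinuities, which gives a \textit{piecewise-smooth} system, and fast variables are assumed to be at equilibrium, which lowers the dimension.

When both approximations are made, several small parameters are sent to zero at once, and the result need not be independent of the way in which this is done. There is also a more basic problem. A discontinuous system need not determine its own solutions \cite{Filippov}, so it is not clear in advance what the smooth model should converge to. The two problems are closely related, and we treat them together.

\subsection{Model reduction in GRNs}

We are concerned with the \textit{gene regulatory network (GRN)} models which originate in \cite{GK,Thomas}, in the form that has an mRNA and a protein variable for every gene \cite{EMMD,PHB}. Two reductions are in standard use:
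\begin{itemize}
\item[(i)] \textbf{QSSR}: the ratio $\eps$ of mRNA to protein lifetimes is sent to zero. This quasi-steady state reduction leaves a \textit{protein-only} system.
\item[(ii)] \textbf{Steep switching}: the inverse Hill exponent $\sigma$ is sent to zero. This leaves a \textit{piecewise-linear (PWL)} system.
\end{itemize}
Together they lead to a PWL protein-only system, often called a Glass network.

Each reduction has mostly been studied with the other parameter fixed. For fixed $\sigma>0$, reduction (i) was justified in \cite{EMMD}. Step function models with intermediate variables are analysed in \cite{EMMD,HE}, and Fan, Cummins and Gedeon \cite{FCG} proved finite-time approximation of individual solutions of a switching system by those of a larger switching system with fast intermediates. Reduction (ii) has been studied for protein-only systems by means of differential inclusions \cite{ADB,CDG,GS} and singular perturbations \cite{IPPS,PK}. In particular, Ironi, Panzeri, Plahte and Simoncini \cite{IPPS} obtained rules for the passage through neighbourhoods of thresholds, assuming that each threshold serves a single target gene. Without that assumption, the steep limit can be non-unique \cite{AEG,MED}.

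Distinct thresholds do not by themselves make the PWL system deterministic. In a toggle switch, for example, some solutions reach the saddle in finite time and can then leave it in either direction. One would like to dismiss such solutions as exceptional, but self-repression stands in the way. A gene which represses itself can be held at its own threshold. This is \textit{sliding}, and it erases information about the initial condition, so that an open set of initial conditions can collapse onto a single orbit. We are not aware of a general result which controls, in the presence of sliding, the set of solutions that later meet a point of non-uniqueness or an accumulation of switching times.

The combined limit $(\eps,\sigma)\to(0,0)$ was taken up by Jelbart, Kristiansen and Szmolyan \cite{JKS}, whose work is our starting point. For a two-gene activator-inhibitor model they constructed a slow manifold when $\eps\ll\sigma$, showed that there is none close to the QSSR manifold when $\eps/\sigma$ is fixed, and found Hopf bifurcations at $\eps\asymp\sigma^2$ which the QSSR misses. They raised the problem of identifying the correct reduced model for a general network, and of finding the associated decomposition of the small parameter space. This is the problem considered here.

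\subsection{The general model}

A network is a finite directed multigraph with genes $1,\dots,N$ and edge set $E$. An edge $e$ has a \textit{regulator} $e^-$, a \textit{target} $e^+$ and a threshold $\theta_e>0$. It is a \textit{loop} if $e^-=e^+$. The equations are
\begin{equation}\label{eq:main}
\eps_i\dot r_i=f_i(Z)-r_i,\qquad \dot p_i=\delta_i(r_i-p_i),\qquad
Z_e=\frac{p_{e^-}^{1/\sigma_e}}{p_{e^-}^{1/\sigma_e}+\theta_e^{1/\sigma_e}},
\end{equation}
where $r_i$ and $p_i$ are scaled mRNA and protein concentrations and $\delta_i>0$. Each $f_i:[0,1]^E\to[0,\infty)$ is $C^1$ and depends only on the \textit{switches} $Z_e$ with $e^+=i$. The finitely many values of $f_i$ on $\{0,1\}^E$ are the \textit{levels} of gene $i$. We make one structural assumption throughout:
\begin{itemize}
\item[(M)] For each loop $\ell$ at gene $i$, the function $f_i$ is either non-decreasing in $Z_\ell$ on the whole cube, or non-increasing in $Z_\ell$ on the whole cube.
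\end{itemize}
The loop is called \textit{activating} if the first alternative holds, and \textit{repressing} otherwise. No sign condition is imposed on the other edges.

The small parameters $\eps_i,\sigma_e\in[0,1]$ are independent, and we put $\eps=\max_i\eps_i$ and $\sigma=\max_e\sigma_e$. Let $H$ be the indicator function of $(0,\infty)$, and define
\[
\cH_e(x)=\begin{cases}\{H(x_{e^-}-\theta_e)\}, & x_{e^-}\ne\theta_e,\\ [0,1], & x_{e^-}=\theta_e,\end{cases}
\qquad \cH(x)=\prod_{e\in E}\cH_e(x).
\]
If $\eps_i=0$ we read $r_i=f_i(Z)$, and if $\sigma_e=0$ we allow any measurable $Z_e(t)\in\cH_e(p(t))$. Both partially reduced models are thus included in \eqref{eq:main}. The fully reduced model is the differential inclusion
\begin{equation}\label{eq:pwl}
\dot x_i\in\delta_i\big(f_i(\cH(x))-x_i\big),\qquad i=1,\dots,N,
\end{equation}
to be satisfied almost everywhere by an absolutely continuous function. Each $f_i(\cH(x))$ is a compact interval. The right-hand side contains Filippov's convex hull, so uniqueness for \eqref{eq:pwl} implies uniqueness of Filippov solutions.

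The network in \cite[eqn.~(1)]{JKS} reads $r_i'=F_i-\gamma_ir_i$, $p_i'=\eps(\kappa_ir_i-\delta_ip_i)$. It takes the form \eqref{eq:main}, with $f_i=\kappa_iF_i/(\gamma_i\delta_i)$ and $\eps_i=\eps/\gamma_i$, on passing to slow time and multiplying $r_i$ by $\kappa_i/\delta_i$. There, all edges with the same regulator share a threshold. We give each edge its own threshold, as in \cite{DGKMO,IPPS}, and the distinction will turn out to matter.

\subsection{Main results}

An edge $e$ is \textit{active} at $x$ if $x_{e^-}=\theta_e$. A solution of \eqref{eq:pwl} has \textit{finite switching} on $[0,T]$ if there is a partition $0=t_0<\dots<t_m=T$ such that, on each $(t_{n-1},t_n)$, the set of active edges is constant and consists of repressing loops. On such an interval each gene is either \textit{pinned} at the threshold of one of its repressing loops, or \textit{free} and relaxing exponentially towards one of its levels.

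\begin{thm}\label{thm:main}
Fix any network, any functions $f_i$ satisfying \textup{(M)} and any rates $\delta_i>0$. The following assertions hold.
\begin{enumerate}
\item\label{unique} The reduced model is generically well posed. More precisely, for Lebesgue almost every $(\theta,x^0)\in(0,\infty)^E\times(0,\infty)^N$, the inclusion \eqref{eq:pwl} has exactly one solution $x$ on $[0,\infty)$ with $x(0)=x^0$, and it has finite switching on every $[0,T]$. If there is no repressing loop, this holds for every $\theta$ and almost every $x^0$.
\item\label{commute} The two reductions generically commute. More precisely, the null sets in assertion \ref{unique} can be chosen so that, for each remaining $(\theta,x^0)$ and all $T,r_{\max}>0$, there is a constant $C$ such that
\[
\sup_{0\le t\le T}|p(t)-x(t)|\le C(\eps+\sigma)
\]
for all $\eps_i,\sigma_e\in[0,1]$ and all solutions of \eqref{eq:main} with $p(0)=x^0$ and $r(0)\in[0,r_{\max}]^N$.
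\end{enumerate}
\end{thm}

Assertion \ref{commute} requires no relation between the small parameters. It covers the regime $\eps\asymp\sigma$, in which the slow manifold reduction of \cite{JKS} breaks down, as well as $\eps\gg\sigma$. For the networks with shared thresholds in \cite{JKS}, it applies whenever (M) holds and no gene represses itself. When self-repression and shared thresholds occur together, the conclusion can fail robustly.

\begin{thm}\label{thm:example}
Consider \eqref{eq:main} with two genes $a,b$, shared switches $Z_i=p_i^{1/\sigma}/(1+p_i^{1/\sigma})$, and
\begin{equation}\label{eq:example}
f_a=\tfrac{11}{10}-Z_a+\tfrac45Z_b,\qquad f_b=\tfrac76-Z_a(1-Z_b),\qquad \delta_a=1,\quad \delta_b=10^{-3},\quad \eps_b=\eps_a/\gamma .
\end{equation}
For every sufficiently small $\gamma>0$ there are $\mu_0,T_0>0$ such that the following holds for all sufficiently small $\eps_a,\sigma>0$ and all $p(0)\in(0,\frac12]^2$, $r(0)\in[0,2]^2$:
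\begin{enumerate}
\item[(i)] if $\eps_a\le\mu_0\sigma$, then $p_b(t)<1$ for all $t\ge0$;
\item[(ii)] if $\eps_a\ge\sigma$, then $p_b(t)>1.1$ for all $t\ge T_0$.
\end{enumerate}
The same is true after any sufficiently small change of $\delta_b$ and, in the uniform norm, of $f_a$ and $f_b$.
\end{thm}

\begin{remark}
The order in assertion \ref{commute} is optimal in both parameters. For an unregulated gene with $r(0)\ne f$, the error is of order $\eps$. For a single self-repressing gene with $f=3(1-Z)$, $\theta=1$ and $\eps=0$, the solution of \eqref{eq:pwl} is pinned at $1$, whereas $p$ settles at $1+\sigma\log2+o(\sigma)$.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} leaves room for the ratio of $\eps$ and $\sigma$ to affect the dynamics on small scales, as in the Hopf bifurcation of \cite{JKS}. Proposition \ref{prop:equilibria} describes this effect for the equilibria of a general multi-affine network with generic thresholds. The $(\sigma,\eps)$-plane is divided, asymptotically, by finitely many explicit parabolas, all of which come from negative cycles of length two.
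\end{remark}

We briefly describe the proof of assertion \ref{unique}, which is the main step. For distinct thresholds, a solution can lose uniqueness or finite switching in only two ways. Either all edges of a cycle of length at least two become active together, or an activating loop becomes active together with another input to the same gene. A volume argument shows that few states of a cycle lead to the first event. We must then show that sliding does not steer the solution into these states for a set of thresholds of positive measure. A direct perturbation is difficult, because the same thresholds are used many times along a solution and their effects might cancel. Instead we fix the sequence of events, multiply all levels by a complex number $z$, and continue the switching times analytically from $z=1$ to $z=0$. At $z=0$ the formulas no longer describe a trajectory, but each switching time becomes a sum of logarithms along a walk in the network. Conservation of flow along walks then excludes the cancellation.

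\subsection{Overview}

Theorems \ref{thm:main} and \ref{thm:example} are proved in Section \ref{sec:proofs}. In Section \ref{sec:dynamics} we turn to equilibria and the decomposition of the small parameter plane; the spectral calculation is given in Appendix \ref{app:equilibria}. Section \ref{sec:discussion} contains a discussion and some open problems.

\section{Proofs}\label{sec:proofs}

\subsection{Approximate and regular solutions}

Let $K\ge2$ and $\eta>0$. An \textit{$\eta$-solution} with constant $K$ is a Lipschitz function $y:[0,T]\to\R^N$ for which there is a measurable $Z:[0,T]\to[0,1]^E$ such that, almost everywhere,
\begin{equation}\label{eq:eta}
|\dot y_i-\delta_i(f_i(Z)-y_i)|\le K\eta,\qquad
|Z_e-H(y_{e^-}-\theta_e)|\le K\exp\Big(-\frac{|y_{e^-}-\theta_e|}{K\eta}\Big).
\end{equation}
The following change of variables, of a kind familiar from the total quasi-steady state approximation \cite{BBS}, absorbs all small parameters into $\eta$.

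\begin{lemma}\label{lem:eta}
\textup{(i)} Let $(r,p)$ solve \eqref{eq:main} with $\eta=\eps+\sigma>0$. Then $y_i=p_i+\eps_i\delta_ir_i$ defines an $\eta$-solution with $|y-p|\le K\eta$. Here $K$ is uniform in the small parameters and in bounded non-negative initial data.

\textup{(ii)} Any sequence of $\eta_n$-solutions with a common $K$, convergent initial values and $\eta_n\to0$ has a subsequence which converges uniformly to a solution of \eqref{eq:pwl}.
\end{lemma}

\begin{proof}
(i) Let $B$ bound the initial data, the $f_i$ and the thresholds. Then $r_i,p_i\in[0,B]$ for all times, so $|y_i-p_i|\le L\eta$ with $L=B\max_i\delta_i$. Moreover,
\begin{equation}\label{eq:y}
\dot y_i=\delta_i(f_i(Z)-p_i),
\end{equation}
which gives the first inequality in \eqref{eq:eta}. Let $j=e^-$. If $|y_j-\theta_e|\le2L\eta$, the second inequality is trivial for large $K$. Otherwise $p_j$ and $y_j$ lie on the same side of $\theta_e$, with $|p_j-\theta_e|\ge|y_j-\theta_e|/2$, and we use
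\[
|Z_e-H(p_j-\theta_e)|\le\exp(-|\log(p_j/\theta_e)|/\eta)\le\exp(-|p_j-\theta_e|/(B\eta)).
\]

(ii) This is the usual closure argument \cite{Filippov}. The sequence is uniformly bounded and Lipschitz, so a subsequence converges uniformly to some $x$. By \eqref{eq:eta}, the distance from $Z^n(t)$ to $\cH(x(t))$ tends to zero for almost every $t$. Write $f_i(\cH(x(t)))=[m_i(t),M_i(t)]$. By Fatou's lemma, the increment of $x_i$ over any interval lies between the integrals of $\delta_i(m_i-x_i)$ and $\delta_i(M_i-x_i)$. Differentiation gives \eqref{eq:pwl}.
\end{proof}

In particular, solutions of \eqref{eq:pwl} with $x^0\in(0,\infty)^N$ exist for all $t\ge0$. They remain positive and bounded.

A point $x^*$ is \textit{simple} if its active edges contain no cycle of length at least two, and every gene $i$ with an active loop satisfies one of the following:
\begin{itemize}
\item[(S1)] exactly one loop at $i$ is active, it is repressing, and $x_i^*$ is not a level of $i$;
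\item[(S2)] every active edge with target $i$ is a loop, and $x_i^*\notin f_i(\cH(x^*))$.
\end{itemize}
A solution is \textit{regular} on $[0,T]$ if it has finite switching, all of its points are simple, and the regulator of a non-loop edge has non-zero one-sided derivatives whenever that edge is active.

We call $\theta$ \textit{non-degenerate} if, for each gene $j$, the thresholds $\theta_e$ with $e^-=j$ differ from each other and from the levels of $j$. This excludes finitely many hyperplanes. For such $\theta$, the condition on derivatives follows from finite switching.

\subsection{Assertion \ref{unique}}

We prove the stronger statement that the solution is unique and regular on every $[0,T]$.

\subsubsection{Networks without self-repression}

Let $\Sigma_2$ be the set of points at which two active edges have different regulators. It is a finite union of affine subspaces of codimension two. The next lemma uses the classical fact that flows which compress volume at a bounded rate avoid such sets, cf.~\cite{Aizenman}.

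\begin{lemma}\label{lem:volume}
Suppose that there is no repressing loop. For every $\theta$ and almost every $x^0$, the solution of \eqref{eq:pwl} is unique, is regular on every $[0,T]$, and never meets $\Sigma_2$.
\end{lemma}

\begin{proof}
We may assume that no edge is active at $x^0$. The solution is unique until an edge becomes active, say at $x^*$. If $x^*\notin\Sigma_2$, then all active edges have the same regulator $j$, and those with target $j$ are loops. Suppose that $x_j$ arrives from below; the other case is symmetric. The level of $j$ just before arrival exceeds $x_j^*$. Since the loops are activating, this level is $\min f_j(\cH(x^*))$. Hence $x^*$ is simple, every solution crosses with positive speed, and the continuation is unique.

Such crossings cannot accumulate at a point $x^*\notin\Sigma_2$. Near $x^*$, only one gene $j$ can be on a threshold, and its inputs from other genes are constant. An upward crossing requires the levels on both sides to exceed $x_j^*$, and a downward crossing requires the opposite. The solution is therefore unique and regular until it meets $\Sigma_2$.

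Fix $T>0$ and $B>\max_i\max f_i$. Let $\Phi^\sigma_t$ be the flow of \eqref{eq:main} with $\eps=0$ and all $\sigma_e=\sigma>0$, on the forward invariant set $(0,B)^N$. As the loops are activating, its divergence is at least $-\Delta$, where $\Delta=\sum_i\delta_i$. Thus $|(\Phi^\sigma_t)^{-1}(O)|\le\me^{\Delta T}|O|$ for open $O$ and $t\le T$.

Let $c$ exceed the speed of all solutions in $(0,B)^N$, and let $O_h$ be the open $ch$-neighbourhood of $\Sigma_2$ in this set. Then $|O_h|=\mathcal O(h^2)$. Suppose that the solution from $x^0$ first meets $\Sigma_2$ in $[kh,(k+1)h)$, where $kh\le T$. Then $x(kh)\in O_h$, and $\Phi_{kh}^{1/n}(x^0)\to x(kh)$ by Lemma \ref{lem:eta} and uniqueness on $[0,kh]$. By Fatou's lemma, these $x^0$ form a set of outer measure at most $\me^{\Delta T}|O_h|$. Summing over $k\le T/h$ gives $\mathcal O(h)$, and we let $h\to0$.
\end{proof}

This proves the last sentence of assertion \ref{unique}. For the rest of the proof, repressing loops are allowed, $\theta$ is non-degenerate, and no edge is active at $x^0$.

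\subsubsection{How regularity can be lost}

At any point, each gene now regulates at most one active edge. This observation also underlies \cite{IPPS}. It implies that the active cycles, with loops counted as cycles of length one, are disjoint, and that no other active edge starts on one of them.

\begin{lemma}\label{lem:local}
Fix $x^*$, and let $J=(t_*,t_*+h]$ or $J=[t_*-h,t_*)$, with $h>0$ sufficiently small. Let $x$ be a solution on $\overline J$ with $x(t_*)=x^*$. Then every edge which does not lie on an active cycle of $x^*$ is inactive on $J$, and its switch has a constant value that does not depend on the solution.
\end{lemma}

\begin{proof}
For edges which are inactive at $x^*$, this follows from the local bound on the speed. The remaining edges in question form an acyclic graph, along which we use induction. Let $e$ be one of them and put $j=e^-$. Gene $j$ lies on no active cycle, so the conclusion is already known for all edges with target $j$. Hence $x_j=\varphi+(\theta_e-\varphi)\me^{-\delta_j(t-t_*)}$ on $J$, for a level $\varphi$ which does not depend on the solution. Since $\varphi\ne\theta_e$, the conclusion holds for $e$.
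\end{proof}

If a loop $\ell$ at gene $i$ is active at $x^*$, it follows that $x_i$ solves a scalar inclusion
\begin{equation}\label{eq:scalar}
\dot x_i\in\delta_i\big(g(\cH_\ell(x))-x_i\big)
\end{equation}
on $J$, where $g$ is monotone and $g(0),g(1)\ne\theta_\ell$. In the usual terminology \cite{PK}, there are three kinds of wall. If $\theta_\ell\notin g([0,1])$, the wall is \textit{transparent} and is crossed with non-zero speed. If $g(1)<\theta_\ell<g(0)$, it is \textit{black}, and a solution which reaches it stays there. If $g(0)<\theta_\ell<g(1)$, it is \textit{white} and cannot be reached from either side.

Let $T_*>0$ be the supremum of all $T$ such that the solution from $x^0$ is unique and regular on $[0,T]$. If $T_*<\infty$, the solution is unique on $[0,T_*]$ by continuity.

\begin{lemma}\label{lem:alternative}
If $T_*<\infty$, then one of the following holds:
\begin{enumerate}
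\item[(A)] A cycle $\Gamma$ of length at least two is active at $x(T_*)$.
\item[(B)] The solution has finite switching on $[0,T_*]$, and an activating loop and another edge both become active at time $T_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (A) fails, and apply Lemma \ref{lem:local} to the left of $T_*$, with $x^*=x(T_*)$. None of the walls in \eqref{eq:scalar} is white. Otherwise the solution would lie on this wall throughout $J$, at points which are not simple. Thus, just before $T_*$, the set of active edges is constant and consists of loops with black walls. So $x$ has finite switching on $[0,T_*]$.

Suppose that $x^*$ is simple, and apply Lemma \ref{lem:local} to the right of $T_*$. Both (S1) and (S2) exclude a white wall, and genes without an active loop have constant levels. The solution therefore has a unique continuation, on which only loops with black walls are active. This continuation is regular, contradicting the definition of $T_*$.

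Hence some gene $i$ has an active loop $\ell$ and violates both (S1) and (S2). By non-degeneracy, $\ell$ is activating. Its wall to the left of $T_*$ is not white, so it is transparent. If no other edge with target $i$ were active at $x^*$, then (S2) would hold. There is therefore such an edge. Neither it nor $\ell$ is active just before $T_*$, which gives (B).
\end{proof}

\subsubsection{Switching times and their analytic continuation}

Consider a solution with finite switching and partition $t_0<\dots<t_m$. A \textit{hit} is a pair $\beta=(n,e)$ such that $e$ is active at $t_n$ but not on $(t_{n-1},t_n)$. Its time is $\tau_\beta=t_n$. By non-degeneracy, the regulator of $e$ is free on $(t_{n-1},t_n)$. Different hits may have the same time. A \textit{run} of gene $j$ is a maximal block of consecutive intervals on which $j$ is free. We need two facts.
\begin{itemize}
\item If a run of $j$ starts at $t_n>0$, then it starts from the threshold $\theta_\ell$ of a repressing loop at $j$, and a non-loop edge with target $j$ has a hit at $t_n$. Indeed, without such a hit the same inclusion \eqref{eq:scalar} would hold on both sides of $t_n$, and $j$ would remain on its black wall.
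\item If the level of $j$ changes at $t_n$ within a run, then an edge with target $j$ has a hit at $t_n$. Indeed, such an edge must be active at $t_n$, and none is active on an open partition interval where $j$ is free.
\end{itemize}
We select one such hit for each of these starts and changes. The \textit{itinerary} consists of $m$, the list of hits, the active loops and the levels on each interval, and the selections. There are countably many itineraries.

On an interval where $j$ is free, integration along the run gives
\begin{equation}\label{eq:C}
x_j(t)=\varphi_k+C\me^{-\delta_jt},\qquad
C=(\xi-\varphi_0)\me^{\delta_j\tau_{\beta_0}}+\sum_{l=1}^k(\varphi_{l-1}-\varphi_l)\me^{\delta_j\tau_{\beta_l}}.
\end{equation}
Here $\varphi_0,\dots,\varphi_k$ are the levels so far in the run, $\beta_0,\dots,\beta_k$ are the selected hits, and $\xi=\theta_\ell$. For a run starting at time zero, we put $\xi=x_j^0$ and $\tau_{\beta_0}=0$ instead. If the interval ends with a hit $\beta$ of an edge $e$ with regulator $j$, then
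\begin{equation}\label{eq:tau}
\me^{\delta_j\tau_\beta}=\frac{C}{\theta_e-\varphi_k}.
\end{equation}
The right-hand side involves only hits with a smaller index $n$.

Now fix an itinerary, and regard $w=(\theta,x^0)$ as a variable. Equations \eqref{eq:C}--\eqref{eq:tau} recursively define real-analytic functions $\tau_\beta(w)$ and $C(w)$, on the open set $U$ of positive $w$ for which all quotients in \eqref{eq:tau} are defined and positive. If a solution with data $w$ has this itinerary, then $w\in U$ and the functions give the true values. Elsewhere in $U$ they are merely formulas; in particular, we impose no order on the $\tau_\beta$.

\begin{lemma}\label{lem:key}
For every itinerary the following hold.
\begin{enumerate}
\item[(i)] Let $\Gamma$ be a cycle of length at least two whose genes $j$ are free on the last interval, with constants $C_j$ in \eqref{eq:C}. Then
\[
w\mapsto\big((\theta_e)_{e\in\Gamma},(C_j(w))_{j\in\Gamma}\big)
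\]
is a submersion at almost every point of $U$.
\item[(ii)] If $\beta$ is a hit of an activating loop and $\beta'$ is a hit of a different edge, then $\tau_\beta\ne\tau_{\beta'}$ almost everywhere in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By analyticity, it suffices to exclude that the conclusion fails identically near some $w_0\in U$.

\textit{Step 1: continuation.} Multiply all levels by $z\in\mathbb C$. The recursion becomes
\begin{equation}\label{eq:z}
\me^{\delta_j\tau_\beta}=\frac{C}{\theta_e-z\varphi_k},\qquad
C=(\xi-z\varphi_0)\me^{\delta_j\tau_{\beta_0}}+z\sum_{l=1}^k(\varphi_{l-1}-\varphi_l)\me^{\delta_j\tau_{\beta_l}}.
\end{equation}
Both $\theta_e$ and $\xi$ are coordinates of $w$. Near $(w_0,1)$, system \eqref{eq:z} is therefore solved by
\begin{equation}\label{eq:homogeneous}
\tau_\beta(w,z)=\tau_\beta(w/z),\qquad C(w,z)=zC(w/z).
\end{equation}
We claim that these germs extend holomorphically to $\mathcal B\times D$, where $\mathcal B$ is a complex ball about $w_0$ and $D\subset\mathbb C$ is a simply connected domain containing $0$ and $1$.

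Order the hits by their index $n$, and suppose that the claim holds for those preceding $\beta$. The numerator and denominator in \eqref{eq:z} are then holomorphic on $\mathcal B\times D$. At $(w_0,1)$ they are non-zero because $w_0\in U$. At $(w_0,0)$ they equal $\xi\me^{\delta_j\tau_{\beta_0}}$ and $\theta_e$, which are also non-zero. For $w=w_0$, their zeros thus form a discrete subset of $D$ containing neither $0$ nor $1$. Join $0$ to $1$ by a simple polygonal arc in $D$ which avoids these zeros. Replace $D$ by a thin simply connected neighbourhood of the arc, and shrink $\mathcal B$. The quotient is now holomorphic and non-zero on $\mathcal B\times D$, so it has a holomorphic logarithm which is real at $(w_0,1)$. This extends $\tau_\beta$ and proves the claim.

Suppose that (i) fails identically near $w_0$. Then all maximal minors of the Jacobian of $(C_j)_{j\in\Gamma}$, with respect to the coordinates other than $(\theta_e)_{e\in\Gamma}$, vanish there. By \eqref{eq:homogeneous} they vanish for all $(w,z)$ near $(w_0,1)$, and hence on $\mathcal B\times D$. The same applies to $\tau_\beta-\tau_{\beta'}$ if (ii) fails. We shall obtain a contradiction at $(w_0,0)$.

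\textit{Step 2: differentials at $z=0$.} Let $d$ denote the differential in $w$, and use the basis
\[
\mathbf a_j=\frac{dx_j^0}{\delta_jx_j^0},\qquad \mathbf b_e=\frac{d\theta_e}{\delta_{e^-}\theta_e}.
\]
At $z=0$ we have $C=\xi\me^{\delta_j\tau_{\beta_0}}$, so the covector $\psi=dC/(\delta_jC)$ depends only on the run. By \eqref{eq:z}, a hit $\beta$ of an edge $e$ regulated by $j$ during this run satisfies
\begin{equation}\label{eq:dtau}
d\tau_\beta=\psi-\mathbf b_e .
\end{equation}
If the run starts at time zero, then $\psi=\mathbf a_j$. Otherwise $\psi=\mathbf b_\ell+d\tau_{\beta_0}$, where $\beta_0$ is a hit of a non-loop edge with target $j$. This hit is produced by a run which started strictly earlier. Iterating, we find that
\begin{equation}\label{eq:walk}
\psi=\mathbf a_{j_0}+\sum_{s=1}^q(\mathbf b_{\ell_s}-\mathbf b_{e_s}),
\end{equation}
where $e_1,\dots,e_q$ is a possibly empty walk of non-loop edges from some gene $j_0$ to $j$, and $\ell_s$ is a repressing loop at $e_s^+$. The branches of the logarithms play no role in these formulas.

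No activating loop occurs in \eqref{eq:walk}. If $\beta$ is a hit of the activating loop $\ell$ and $\beta'$ is a hit of a different edge, then \eqref{eq:dtau} shows that $\mathbf b_\ell$ has coefficient $-1$ in $d\tau_\beta-d\tau_{\beta'}$. This proves (ii).

\textit{Step 3: conservation of flow.} Let $\psi_j$, $j\in\Gamma$, belong to the last runs. Suppose that $\sum_jc_j\psi_j$ lies in the span of $\{\mathbf b_e:e\in\Gamma\}$. We must show that all $c_j$ vanish. Give the walk in \eqref{eq:walk} for $\psi_j$ the weight $c_j$. Let $n_i$ be the total weight of the walks starting at gene $i$. For a non-loop edge $e$, let $m_e$ be the total weight passing through $e$, counted with multiplicity.

The coefficient of $\mathbf a_i$ gives $n_i=0$. The coefficient of $\mathbf b_e$ gives $m_e=0$ for $e\notin\Gamma$. Since $\Gamma$ contains no loop, summing the coefficients of $\mathbf b_\ell$ over the loops at $i$ gives
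\[
\sum_{e^+=i}m_e=0 .
\]
At most one edge of $\Gamma$ has target $i$, so $m_e=0$ for $e\in\Gamma$ as well. Finally, counting arrivals and departures at $j\in\Gamma$ gives
\[
c_j=n_j+\sum_{e^+=j}m_e-\sum_{e^-=j}m_e=0 .
\]
One of the maximal minors is therefore non-zero at $(w_0,0)$. This proves (i).
\end{proof}

\subsubsection{Completing the proof of Assertion \ref{unique}}

We show that each alternative in Lemma \ref{lem:alternative} confines $w$ to a null set. For (B), this follows from Lemma \ref{lem:key}(ii), because there are countably many itineraries.

In case (A), switching times may accumulate at $T_*$, so we stop earlier. By Lemma \ref{lem:local}, there is an interval $J=[T_*-h,T_*)$ on which all switches acting on genes of $\Gamma$ are constant, except those of $\Gamma$ itself. For small $h$, these genes are close to non-loop thresholds and hence are not pinned on $J$. Their concentrations $x_\Gamma$ solve \eqref{eq:pwl} for the network which consists of $\Gamma$ alone, with the other switches frozen. This smaller network has no loops.

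Let $W$ be the set of positive pairs $(\theta_\Gamma,v)$ for which some solution of the smaller network, starting at $v$, reaches the point where all of its edges are active. A solution for thresholds $\theta_\Gamma'$ is an $\eta$-solution for $\theta_\Gamma$, with $K=2$, whenever $|\theta_\Gamma'-\theta_\Gamma|\le\eta$. By Lemma \ref{lem:eta}(ii), the pairs for which the point is reached within a given time form a closed set. Hence $W$ is measurable. Each section of $W$ with $\theta_\Gamma$ fixed is null by Lemma \ref{lem:volume}, so $W$ is null.

Choose a rational $t\in J$. The solution has an itinerary on $[0,t]$, and by \eqref{eq:C},
\[
\Big(\theta_\Gamma,\ \big(\varphi^{(j)}+C_j(w)\me^{-\delta_jt}\big)_{j\in\Gamma}\Big)\in W,
\]
where $\varphi^{(j)}$ is the last level of $j$. By Lemma \ref{lem:key}(i), the left-hand side is a submersion in $w$ outside a null set. The preimage of $W$ is therefore null. There are countably many choices of $\Gamma$, the frozen switches, $t$ and the itinerary. We conclude that $T_*=\infty$ for almost every $w$. \qed

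\subsection{Assertion \ref{commute}}

By Lemma \ref{lem:eta}(i) and the regularity just proved, it suffices to establish the following.

\begin{proposition}\label{prop:rate}
Suppose that the solution $x$ of \eqref{eq:pwl} from $x^0$ is unique and regular on $[0,T]$. For each $K$ there is a $C$ such that every $\eta$-solution with constant $K$, $\eta\le2$ and $|y(0)-x^0|\le K\eta$ satisfies $|y-x|\le C\eta$ on $[0,T]$.
\end{proposition}

\begin{proof}
These functions $y$ are uniformly bounded, so only small $\eta$ need be considered. By Lemma \ref{lem:eta}(ii) and uniqueness, $\sup|y-x|\to0$ as $\eta\to0$, uniformly in $y$.

Fix $t_*\in[0,T]$ and let $\mathcal A$ be the set of edges active at $x(t_*)$. Let $J$ be a short compact interval which is a neighbourhood of $t_*$ in $[0,T]$, and on which no other edge is active. By compactness of $[0,T]$, it is enough to show that if $y-x=\mathcal O(\eta)$ at some $t'\in J$, then the same holds on $J'=J\cap[t',T]$.

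For $e\notin\mathcal A$, uniform convergence and \eqref{eq:eta} give $Z_e-H(x_{e^-}-\theta_e)=\mathcal O(\eta)$ on $J$. Now let $e\in\mathcal A$ be a non-loop edge with regulator $j$. Regularity gives $|x_j(t)-\theta_e|\ge c|t-t_*|$ on $J$. If we already know that $y_j-x_j=\mathcal O(\eta)$ on $J'$, then
\[
\int_{J'}|Z_e-H(x_j-\theta_e)|\,dt\le C'\int_{J'}\me^{-c'|t-t_*|/\eta}\,dt=\mathcal O(\eta).
\]
The non-loop edges of $\mathcal A$ contain no cycle. We can therefore treat the genes in an order in which the regulator of each such edge precedes its target. When gene $i$ is reached, we have
\begin{equation}\label{eq:gene}
\dot y_i=\delta_i\big(g(t,Z^\circ)-y_i\big)+R,\qquad \int_{J'}|R|\,dt=\mathcal O(\eta).
\end{equation}
Here $Z^\circ$ collects the switches of the loops at $i$ which belong to $\mathcal A$, and $g(t,\cdot)$ is $f_i$ with all other switches given their values along $x$. It does not depend on $t$ on either side of $t_*$. If there are no such loops, then $y_i-x_i$ solves a linear equation with forcing $R$, and we are done.

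Otherwise, put $\vartheta=x_i(t_*)$ and $\omega(v)=K\exp(-|v-\vartheta|/(K\eta))$. Let $V\subset\R$ and $I\subset J'$ be intervals. Suppose that on $I$, whenever $y_i\in V$, the quantity $\dot y_i-R$ has a fixed sign and modulus at least $c>0$. Then
\begin{equation}\label{eq:occupation}
c\int_I(1_V\omega)(y_i)\,dt\le\Big|\int_I(1_V\omega)(y_i)\,\dot y_i\,dt\Big|+K\int_I|R|\,dt
\le\int_\R\omega\,dv+K\int_I|R|\,dt=\mathcal O(\eta).
\end{equation}
By \eqref{eq:eta}, at these times we may replace each entry of $Z^\circ$ by $H(y_i-\vartheta)$ and absorb the error into $R$. Two cases remain.

\textit{Case \textup{(S2)}.} Here $g$ is independent of $t$. Let $V$ be a compact interval about $\vartheta$ which is disjoint from $f_i(\cH(x(t_*)))$. For short $J$ and small $\eta$, both $x_i$ and $y_i$ stay in $V$, and \eqref{eq:occupation} applies with $I=J'$. We obtain $\dot y_i=b(y_i)+R$ and $\dot x_i=b(x_i)$, where $b$ is piecewise affine, has one sign, and is bounded away from zero on $V$. A primitive $\Theta$ of $1/b$ is bi-Lipschitz on $V$, and $\Theta(y_i)-\Theta(x_i)$ has derivative $R/b(y_i)$ almost everywhere. Hence $y_i-x_i=\mathcal O(\eta)$.

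\textit{Case \textup{(S1)}.} The levels $g(t,0)$ and $g(t,1)$ differ from $\vartheta$. For a small constant $d$ and a large constant $M$, estimate \eqref{eq:occupation} thus applies on each side of $t_*$, with $V=[\vartheta+M\eta,\vartheta+d]$ and with $V=[\vartheta-d,\vartheta-M\eta]$. For $|v-\vartheta|\ge d$ we have $\omega(v)=\mathcal O(\eta)$. We may therefore assume in \eqref{eq:gene} that $Z^\circ=H(y_i-\vartheta)$ whenever $|y_i-\vartheta|\ge M\eta$.

Write $\dot x_i=\delta_i(g(t,\zeta)-x_i)$, where $\zeta\in[0,1]$ equals $H(x_i-\vartheta)$ for $x_i\ne\vartheta$. Suppose that $y_i-x_i>M\eta$. Then either $x_i<\vartheta$ and $\zeta=0$, or $y_i>\vartheta+M\eta$ and $Z^\circ=1$. In both cases $Z^\circ\ge\zeta$. Since $g(t,\cdot)$ is non-increasing, it follows that $\dot y_i-\dot x_i\le|R|$. Together with the symmetric estimate, this gives
\[
|y_i-x_i|\le\max\{M\eta,\,|y_i(t')-x_i(t')|\}+\int_{J'}|R|\,dt=\mathcal O(\eta)\quad\text{on }J'. \qedhere
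\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}

All variables $r_i,p_i$ remain in $[0,2]$, and so $p_b\le0.9$ for $t\le200$. We use the variables $y_i=p_i+\eps_i\delta_ir_i$, which satisfy \eqref{eq:y}.

(i) Let $\Lambda(s)=1/(1+\me^{-s})$, and put
\[
u=\Lambda\Big(\frac{y_a-1}{\sigma}\Big),\qquad v=\Lambda\Big(\frac{y_b-1}{\sigma}\Big),\qquad G=u-\tfrac1{10}-\tfrac45v .
\]
Write $\approx$ for equality up to an error which is uniformly as small as we wish when $\mu_0$ and $\sigma$ are small. The difference $\Lambda(\sigma^{-1}\log p)-\Lambda(\sigma^{-1}(p-1))$ tends to zero uniformly in $p>0$, and $y_i-p_i=\mathcal O(\mu_0\sigma)$. Hence $Z_a\approx u$, $Z_b\approx v$ and $\dot y_a\approx-G+1-y_a$.

If $G\ge\frac1{20}$, then $u\ge\frac3{20}$, so $y_a\ge1-2\sigma$ and $\dot y_a\le-\frac1{40}$. If $G\le-\frac1{20}$, then $u\le\frac{17}{20}$, so $y_a\le1+2\sigma$ and $\dot y_a\ge\frac1{40}$. As $0\le y_a\le3$, the solution enters the set $\{|G|\le\frac1{20}\}$ by time $120$. On the boundary of this set we have $u\in[\frac1{20},\frac{19}{20}]$, and
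\[
\sigma\dot G=u(1-u)\dot y_a-\tfrac45v(1-v)\dot y_b .
\]
The first term has the sign of $-G$ and modulus greater than $10^{-3}$. The second has modulus at most $\frac25\delta_b=4\cdot10^{-4}$. The set is therefore forward invariant.

Suppose that $y_b$ reaches $1$ for the first time, necessarily after $t=200$. Then $v=\frac12$ and $u\ge\frac9{20}$, so $\dot y_b/\delta_b\approx\frac16-\frac u2\le-\frac7{120}$. This is impossible. Hence $p_b\le y_b<1$ for all times.

(ii) If $|p_i-1|\ge5\sigma$, then $Z_i$ is within $0.01$ of $H(p_i-1)$. Also, $\frac1{10}-Z_a\le f_a-1\le\frac9{10}-Z_a$. Since $\sigma\le\eps_a$, it follows that $y_a$ moves towards $1$ with speed at least $0.09$ whenever $|y_a-1|\ge7\eps_a$. Thus $|y_a-1|\le7\eps_a$ and $|p_a-1|\le9\eps_a$ for $t\ge20$. Solving \eqref{eq:y} for $Z_a$ gives, at these times,
\[
f_b\ge\tfrac76-Z_a\ge\tfrac{16}{15}-9\eps_a-\tfrac45Z_b+\dot y_a .
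\]
Let $t_1>200$ be the first time at which $p_b=1-5\sigma$. We insert the last inequality into the variation of constants formula for $r_b$, starting at time $20$. After an integration by parts, the contribution of $\dot y_a$ has modulus at most $14\eps_a/\eps_b=14\gamma$. For small $\gamma$ we obtain
\[
r_b\ge\tfrac{16}{15}-0.008-14\gamma-o(1)\ge1.05\qquad\text{for }21\le t\le t_1 .
\]
In particular, $t_1$ is bounded independently of $\eps_a$ and $\sigma$.

Since $|\dot r_b|\le2/\eps_b$, we have $r_b\ge1.04$ and $\dot p_b\ge0.03\,\delta_b$ on $[t_1,t_1+\eps_b/200]$. During this time $p_b$ increases by at least $0.03\,\delta_b\sigma/(200\gamma)$, which exceeds $10\sigma$ for small $\gamma$. The solution thus enters $\{p_b\ge1+5\sigma,\ r_b\ge1.04\}$. On this set $f_b>1.15$. It is therefore forward invariant, and $p_b>1.1$ after a bounded time.

All of these estimates have margins independent of $\eps_a$ and $\sigma$. They persist, with slightly changed numerical constants, under the perturbations in the statement. \qed

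\begin{remark}
In case (i), gene $b$ is trapped near the intersection of the thresholds by hidden dynamics, in the sense of \cite{GH}. In case (ii), the mRNA already present carries $p_b$ through the switching region before the increased repression by $a$ can take effect.
\end{remark}

\section{Dynamics}\label{sec:dynamics}

We now ask where the QSSR predicts the stability of equilibria correctly. In this section $\theta$ is non-degenerate, and each $f_i$ is affine in each switch, as is usual in applications. We take
\[
\eps_i=\eps/\gamma_i,\qquad \sigma_e=\sigma/\nu_e,
\]
where $\gamma_i,\nu_e>0$ are fixed, and $\eps\ge0$, $\sigma>0$ now denote common scale factors. Equilibria of \eqref{eq:main} satisfy $r=p=f(Z)$, so their location is independent of $\eps$.

Consider a sequence $(\eps,\sigma)\to(0,0)$ and equilibria whose protein coordinates converge to $x^*$. Every sequence of equilibria has such a subsequence. Then $x_i^*\in f_i(\cH(x^*))$ for all $i$. A gene which regulates an active edge must also be the target of one, since its threshold is not a level. There are as many active edges as such genes, so the active edges form disjoint cycles. The other coordinates of $x^*$ are levels, and there are only finitely many possible $x^*$. This is the loop-characteristic property of Snoussi and Thomas \cite{ST}. For protein-only systems, the resulting reduction of stability to single cycles is known; see \cite{DGKMO,IPPS}. We extend it to \eqref{eq:main}, with no restriction on $\eps/\sigma$.

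Let $e$ be active at $x^*$, with target $i$. With the other switches frozen, $f_i$ is affine in $Z_e$, with slope $s_e\ne0$, and takes the value $x_i^*$ at some $Z_e^*\in(0,1)$. For an active cycle $\Gamma$, put
\[
k_\Gamma=\prod_{e\in\Gamma}k_e,\qquad k_e=\frac{\nu_es_eZ_e^*(1-Z_e^*)}{\theta_e}.
\]
We call $\Gamma$ positive or negative according to the sign of $k_\Gamma$. For a negative cycle through two genes $a$ and $b$, define
\begin{equation}\label{eq:alpha}
\alpha_\Gamma=\frac1{|k_\Gamma|}\,\frac{\delta_a^{-1}+\delta_b^{-1}}{\gamma_a^{-1}+\gamma_b^{-1}} .
\end{equation}

\begin{proposition}\label{prop:equilibria}
The following hold for all sufficiently late terms of the sequence.
\begin{enumerate}
\item[(i)] The equilibrium is linearly unstable if some active cycle $\Gamma$ is positive, or has length at least three, or is negative of length two with $\liminf\eps/\sigma^2>\alpha_\Gamma$.
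\item[(ii)] The equilibrium is linearly asymptotically stable if every active cycle is negative and has length at most two, and $\limsup\eps/\sigma^2<\alpha_\Gamma$ for each active cycle $\Gamma$ of length two.
\end{enumerate}
\end{proposition}

The proof is given in Appendix \ref{app:equilibria}. The QSSR is the case $\eps=0$. It follows that the QSSR can misjudge stability only when all active cycles are negative and of length at most two, and at least one has length two. In that case it is correct below the parabola $\eps=(\min_\Gamma\alpha_\Gamma)\sigma^2$ and incorrect above it, asymptotically. In particular, $\eps=o(\sigma^2)$ suffices for every network considered in this section.

As a check, the model in \cite{JKS} has $f_a=\xi_aZ_b$ and $f_b=\xi_b\gamma^{-1}(1-Z_a)$, with $\theta_e=\nu_e=1$, $(\delta_a,\delta_b)=(1,\delta)$ and $(\gamma_a,\gamma_b)=(1,\gamma)$. For $\xi_a>1$ and $\xi_b>\gamma$, formula \eqref{eq:alpha} gives
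\[
\alpha_\Gamma=\frac{\xi_a\xi_b}{(\xi_a-1)(\xi_b-\gamma)}\,\frac{\gamma(1+\delta)}{\delta(1+\gamma)},
\]
which is the Hopf threshold computed in \cite[Section 2.1]{JKS}.

\section{Discussion and outlook}\label{sec:discussion}

For generic thresholds, Theorem \ref{thm:main} identifies the correct reduced model for a GRN of any size. It is the PWL protein-only system, it is deterministic for almost all data, and it is reached along every path in the small parameter space. No slow manifold is needed, since only the protein concentrations have to be approximated. For the stability of equilibria a decomposition of the small parameter plane remains, and Proposition \ref{prop:equilibria} shows that the two-gene mechanism found in \cite{JKS} accounts for all of it in the multi-affine case.

Theorem \ref{thm:example} shows that assigning a single threshold to each protein has consequences in the presence of self-repression. It can make the outcome depend on $\eps/\sigma$ at order one. For almost every splitting of the thresholds, however small, and almost every initial condition, this dependence disappears in the limit. The gap between thresholds is thus a third small parameter, and the constant in assertion \ref{commute} cannot be uniform as it closes. The blow-up method of \cite{JKS} seems well suited to this transition. We have not classified the limits which occur when thresholds are shared and self-repression is present.

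Two further questions remain open. Assumption (M) excludes autoregulation whose sign depends on the other inputs; in that case a black wall can turn white while a gene is pinned to it. Also, although the reduced solution is unique for all time, the error estimate concerns bounded intervals. It would be interesting to know whether the long-time statistics of a chaotic network are also generically independent of the way in which the limit is taken.

\appendix

\section{Proof of Proposition \ref{prop:equilibria}}\label{app:equilibria}

Let $A$ be the Jacobian of $p\mapsto f(Z)$ at the equilibrium, and put $q_i(\lambda)=(1+\lambda/\delta_i)(1+\eps\lambda/\gamma_i)$. For $\operatorname{Re}\lambda\ge0$ we have $|q_i|\ge1$, and the eigenvalues of the linearisation in this half-plane are the zeros of
\[
\chi(\lambda)=\det\big(I-\operatorname{diag}(q_i(\lambda))^{-1}A\big).
\]
We have $\partial Z_e/\partial p_{e^-}=Z_e(1-Z_e)/(\sigma_ep_{e^-})$. For an active edge, the equilibrium equation gives $Z_e\to Z_e^*$, so this edge contributes $(k_e+o(1))/\sigma$ to the entry $(e^+,e^-)$ of $A$. Inactive edges make exponentially small contributions. Since the active edges form disjoint cycles,
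\begin{equation}\label{eq:factor}
\chi=\chi_0+\mathcal O(\me^{-c/\sigma}),\qquad \chi_0=\prod_\Gamma\chi_\Gamma,\qquad \chi_\Gamma=1-\frac{A_\Gamma}{q_\Gamma},
\end{equation}
uniformly in $\operatorname{Re}\lambda\ge0$ and in $\eps$. Here $A_\Gamma=(k_\Gamma+o(1))\sigma^{-|\Gamma|}$ and $q_\Gamma=\prod_{i\in\Gamma}q_i$. Write $q_\Gamma=\prod_k(1+\lambda/b_k)$, where $b_k\ge\delta_{\min}:=\min_i\delta_i$ for small $\eps$.

\textit{Step 1: a single cycle.} If $k_\Gamma>0$, then $\chi_\Gamma$ has a real zero which tends to $+\infty$. Suppose that $k_\Gamma<0$, and fix $\rho$ with $|\rho|<\delta_{\min}/2$. The modulus and the argument of $q_\Gamma(\rho+\mathrm i\omega)$ increase strictly with $\omega\ge0$. Let $\omega_\rho$ be the frequency at which the argument equals $\pi$, and put $\mathcal G_\rho=|A_\Gamma/q_\Gamma(\rho+\mathrm i\omega_\rho)|$. If there is no such frequency, put $\mathcal G_\rho=0$. By the argument principle (the Nyquist criterion), $\chi_\Gamma$ has a zero with $\operatorname{Re}\lambda>\rho$ if $\mathcal G_\rho>1$, and no zero with $\operatorname{Re}\lambda\ge\rho$ if $\mathcal G_\rho<1$.

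If $|\Gamma|=1$, or if $|\Gamma|=2$ and $\eps=0$, then $q_\Gamma$ has at most two factors and $\mathcal G_\rho=0$. If $|\Gamma|\ge3$, the factors $1+\lambda/\delta_i$ alone produce the argument $\pi$. Then $\omega_\rho$ is bounded and $\mathcal G_\rho\to\infty$. If $|\Gamma|=2$ and $\eps>0$, then $\omega_\rho$ solves
\[
\sum_{i=a,b}\arctan\frac{\delta_i+\rho}{\omega}=\sum_{i=a,b}\arctan\frac{\eps\omega}{\gamma_i+\eps\rho}.
\]
This forces $\omega_\rho\to\infty$ and $\eps\omega_\rho\to0$, and therefore
\[
\omega_\rho^2\sim\frac{\delta_a+\delta_b+2\rho}{\eps(\gamma_a^{-1}+\gamma_b^{-1})},\qquad
\mathcal G_\rho\sim\frac{|k_\Gamma|\delta_a\delta_b}{\sigma^2\omega_\rho^2}\sim\frac{\eps}{\alpha_\Gamma\sigma^2}\cdot\frac{\delta_a+\delta_b}{\delta_a+\delta_b+2\rho}.
\]
Consequently there is a fixed $\rho_0>0$ such that, eventually, $\chi_0$ has a zero with $\operatorname{Re}\lambda>\rho_0$ in case (i), and no zero with $\operatorname{Re}\lambda\ge-\rho_0$ in case (ii).

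\textit{Step 2: a lower bound.} Suppose that $\operatorname{Re}\lambda\ge0$ and $|\chi_\Gamma(\lambda)|\le\sigma^3$. Then $|q_\Gamma(\lambda)|\le2|A_\Gamma|$, so $|\lambda|=\mathcal O(1/\sigma)$. For any $i\in\Gamma$ it follows that
\[
\Big|\frac{q_\Gamma'(\lambda)}{q_\Gamma(\lambda)}\Big|\ge\sum_k\operatorname{Re}\frac1{\lambda+b_k}\ge\frac{\delta_i}{|\lambda+\delta_i|^2}\ge c\sigma^2 .
\]
The polynomial $P=q_\Gamma-A_\Gamma$ has a zero within distance $(\deg P)|P(\lambda)/P'(\lambda)|$ of $\lambda$. Since $P/P'=\chi_\Gamma q_\Gamma/q_\Gamma'$, this distance is $\mathcal O(\sigma)$. Hence, for each fixed $d>0$ and all small $\sigma$, we have $|\chi_0|\ge\sigma^{3N}$ at every point of the closed right half-plane whose distance from the zeros of $\chi_0$ is at least $d$.

\textit{Step 3: conclusion.} In case (ii), this bound holds on the whole closed right half-plane, so $\chi$ has no zero there by \eqref{eq:factor}. In case (i), take a zero of $\chi_0$ with real part greater than $\rho_0$. As $\chi_0$ has at most $2N$ zeros, some circle about it, of radius less than $\rho_0$, stays at distance at least $\rho_0/(8N)$ from all of them. On this circle $|\chi-\chi_0|<|\chi_0|$. By Rouch\'e's theorem, $\chi$ has a zero with positive real part. \qed

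\end{document}
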